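\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\FF}{\mathcal{F}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\supp}{supp}

\title[The half-plane property and logarithmic derivatives]{The Half-Plane Property, Jump Systems \\ and Logarithmic Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A complex polynomial has the half-plane property if it has no zero in $H^n$, for some open half-plane $H$ bounded by a line through the origin. Br\"and\'en's support theorem states that the support of such a polynomial is a jump system. We give a short, direct proof. A logarithmic derivative, restricted to a suitable line, has imaginary part of one sign on a half-disc. Its order of vanishing at the center is therefore $0$ or $1$, and these two cases are the two alternatives in the definition of a jump system. The same sign condition gives short proofs of the stability criterion for real multi-affine polynomials, and of the fact that the Fano matroid is not a support.
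\end{abstract}

\maketitle

\section{Introduction}

Write $\UU=\{z\in\CC:\Im z>0\}$. A polynomial $f\in\CC[z_1,\ldots,z_n]$ is \emph{stable} if it has no zero in $\UU^n$, and it has the \emph{half-plane property} if $f(e^{i\theta}z_1,\ldots,e^{i\theta}z_n)$ is stable for some real $\theta$. Its \emph{support}, $\supp(f)\subset\NN^n$, is the set of exponents of the monomials that occur in it. Choe, Oxley, Sokal and Wagner \cite{COSW} discovered that the half-plane property forces an exchange axiom on the support of a homogeneous polynomial, and Choe \cite{choe} extended this to polynomials of definite parity. The main theorem of Br\"and\'en's paper \cite[Theorem 3.2]{Br} removes all such hypotheses: \emph{the support of every polynomial with the half-plane property is a jump system}. Later valuated and oriented versions \cite{Br2,chin} take this theorem as an input. The tropical approach of Rinc\'on, Vinzant and Yu \cite{RVY} reproves its consequences for Newton polytopes of homogeneous polynomials. We know of no earlier proof of the full statement that differs from the original one.

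That proof is by contradiction. It uses two rounds of inversion and differentiation to cut the support down to a box, and takes a minimal counterexample in order to remove further terms. It then degenerates the polynomial to a binomial by a weighted scaling, applies Hurwitz's theorem to the limit, and locates the roots of the binomial.

In Section~\ref{support} we prove the theorem directly, with no truncation to a box, no minimal counterexample, no degeneration and no use of Hurwitz's theorem. From \cite{Br} we keep the opening normalization by rotation and inversion, and the use of a derivative to move a point of the support to the origin. The rest is the inspection of one Taylor expansion in one variable. The two analytic facts involved are classical, and both are proved below. One is the sign of the logarithmic derivative, familiar from the Gauss--Lucas theorem; see \cite[Section 2]{COSW} and \cite[Lemma 2.4]{wagner}. The other is that a function with values in a half-plane has only simple zeros at regular boundary points, as in Brune's theory of positive real functions \cite{brune}. The new observation is that, on the right line, the second fact is the two-step axiom.

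Sections~\ref{charac} and~\ref{fano} derive the other two results of \cite{Br} from the same sign condition. The proof of the support theorem does not depend on them.

\section{Jump Systems}

Let $e_1,\ldots,e_n$ be the unit vectors of $\ZZ^n$, and order $\ZZ^n$ coordinatewise. A \emph{step} from $\alpha$ to $\beta$ is a vector $e_k$ with $\alpha_k<\beta_k$, or a vector $-e_k$ with $\alpha_k>\beta_k$. Following Bouchet and Cunningham \cite{BC}, we call $\FF\subseteq\ZZ^n$ a \emph{jump system} if the following holds.

\begin{quote}
\textbf{Two-step Axiom.} For all $\alpha,\beta\in\FF$ and every step $\sigma$ from $\alpha$ to $\beta$, either $\alpha+\sigma\in\FF$, or $\alpha+\sigma+\tau\in\FF$ for some step $\tau$ from $\alpha+\sigma$ to $\beta$.
\end{quote}

This condition on $(\FF,\alpha,\beta,\sigma)$ is invariant under a reflection $\gamma_j\mapsto d-\gamma_j$ of one coordinate. A jump system inside $\{0,1\}^n$ is a \emph{delta-matroid}. A delta-matroid whose members all have the same coordinate sum is the set of bases of a matroid.

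\section{The Support Theorem}\label{support}

We write $\partial_k=\partial/\partial z_k$ and $\partial^\alpha=\partial_1^{\alpha_1}\cdots\partial_n^{\alpha_n}$. Thus $\alpha\in\supp(f)$ exactly when $\partial^\alpha f(0)\neq0$. The following lemma is standard.

\begin{lemma}\label{logder}
If $f$ is stable, then $\Im(\partial_kf/f)\leq0$ on $\UU^n$, and $\partial_kf$ is stable or identically zero.
\end{lemma}

\begin{proof}
Fix all variables other than $z_k$ in $\UU$. The zeros $r_1,\ldots,r_d$ of the resulting polynomial in $z_k$ lie outside $\UU$, so for $z_k\in\UU$ every term of
$$
\frac{\partial_kf}{f}=\sum_{\ell=1}^d\frac1{z_k-r_\ell}
$$
has negative imaginary part. This proves the inequality. The image of $\UU^n$ under $\partial_kf/f$ therefore contains no neighborhood of $0$. By the open mapping theorem, this function vanishes nowhere or everywhere on $\UU^n$.
\end{proof}

\begin{theorem}[Br\"and\'en]\label{main}
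If $f\in\CC[z_1,\ldots,z_n]$ has the half-plane property, then $\supp(f)$ is a jump system.
\end{theorem}

\begin{proof}
Rotating the variables does not change the support, so let $f$ be stable. Let $\alpha,\beta\in\supp(f)$ and let $\sigma$ be a step from $\alpha$ to $\beta$. If $f$ has degree $d$ in $z_j$, then $z_j^df(\ldots,-1/z_j,\ldots)$ is stable, and its support is that of $f$ reflected in the $j$th coordinate. Doing this whenever $\alpha_j>\beta_j$, we may assume that $\alpha\leq\beta$. Then $\sigma=e_k$ for some $k$, and $\gamma=\alpha+e_k\leq\beta$. The steps from $\gamma$ to $\beta$ are the $e_j$ with $j\in J=\{j:\gamma_j<\beta_j\}$. Put
$$
p=\partial^\alpha f,\qquad q=\partial_kp=\partial^\gamma f.
$$

Since $\beta\in\supp(f)$, the monomial $z^{\beta-\gamma}$ occurs in $q$, and it involves only variables indexed by $J$. So $q$ remains a nonzero polynomial when the other variables are set to $0$, and we can choose $v=\sum_{j\in J}v_je_j$, with all $v_j>0$, such that $q(v)\neq0$. Then
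\begin{equation}\label{taylor}
q(tv)=\partial^\gamma f(0)+t\sum_{j\in J}v_j\,\partial^{\gamma+e_j}f(0)+O(t^2)
\end{equation}
is a nonzero polynomial in $t$. Let $m$ be its order of vanishing at $t=0$.

Since $\alpha\in\supp(f)$, we have $p(0)\neq0$. Hence
$$
\frac{q(tv)}{p(tv)}=ct^m+O(t^{m+1}),\qquad c\neq0.
$$
By Lemma~\ref{logder}, applied repeatedly, $p$ is stable and $\Im(q/p)\leq0$ on $\UU^n$. By continuity the inequality holds at $tv$ for all small $t\in\UU$, because $tv$ lies in the closure of $\UU^n$ and $p(tv)\neq0$. Put $t=re^{i\theta}$, divide by $r^m$ and let $r\to0$. This gives
$$
\Im(ce^{im\theta})\leq0\qquad\text{for all }0<\theta<\pi.
$$
For $m\geq2$ the point $ce^{im\theta}$ would make a full turn around the origin, so $m\leq1$. By \eqref{taylor}, if $m=0$ then $\gamma\in\supp(f)$, and if $m=1$ then $\gamma+e_j\in\supp(f)$ for some $j\in J$. This is the two-step axiom.
\end{proof}

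A polynomial is \emph{multi-affine} if its support lies in $\{0,1\}^n$. For such polynomials we recover \cite[Corollary 3.3]{Br} and \cite[Theorem 7.1]{COSW}.

\begin{corollary}
Let $f$ be multi-affine with the half-plane property. Then $\supp(f)$ is a delta-matroid, and if $f$ is homogeneous it is the set of bases of a matroid.
\end{corollary}

\section{Real Stable Multi-affine Polynomials}\label{charac}

Let $\Delta_{jk}(f)=\partial_jf\cdot\partial_kf-f\cdot\partial_j\partial_kf$. The next result is \cite[Theorem 5.6]{Br}. We include it for completeness: the induction below is essentially a later argument of Br\"and\'en, recorded by Pemantle \cite{pemantle}.

\begin{theorem}[Br\"and\'en]
A nonzero multi-affine $f\in\RR[z_1,\ldots,z_n]$ is stable if and only if $\Delta_{jk}(f)\geq0$ on $\RR^n$ for all $j,k$.
\end{theorem}

\begin{proof}
If a real rational function $\psi$ is regular at a real point $x$, and $v$ is a real vector, then
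\begin{equation}\label{first}
\Im\psi(x+i\epsilon v)=\epsilon\sum_jv_j\,\partial_j\psi(x)+O(\epsilon^2).
\end{equation}
Let $f$ be stable and $f(x)\neq0$, and take $\psi=-\partial_kf/f$ and $v=e_j$. By Lemma~\ref{logder} and continuity, the left side is nonnegative for small $\epsilon>0$. Hence $\Delta_{jk}(f)(x)=f(x)^2\,\partial_j\psi(x)\geq0$, and such points $x$ are dense in $\RR^n$.

For the converse we use induction on $n$, the case $n=0$ being trivial. Write $f=h+z_ng$ with $g,h$ free of $z_n$. We may assume that $g\neq0$. The inequalities pass to $h+ag$ for every real $a$. They also pass to $g$, since for $j,k<n$ the coefficient of $z_n^2$ in $\Delta_{jk}(f)$ is $\Delta_{jk}(g)$. So $g$ is stable, and each $h+ag$ is stable or zero. With $\psi=h/g$ we have $f=g\cdot(z_n+\psi)$, and it suffices to show that $\Im\psi\geq0$ on $\UU^{n-1}$.

This is clear if $\psi$ is constant. Otherwise every $h+ag$ is stable, so $\psi$ takes no real value on the connected set $\UU^{n-1}$, and $\Im\psi$ has constant sign there. The derivatives $\partial_j\psi=\Delta_{jn}(f)/g^2$ are nonnegative at real points where $g\neq0$, and at some such point $x$ one of them is positive. Now \eqref{first} with $v=(1,\ldots,1)$ shows that the sign is positive.
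\end{proof}

\section{The Fano Matroid}\label{fano}

The Fano plane has points $1,\ldots,7$ and lines $123$, $147$, $156$, $246$, $257$, $345$, $367$. The remaining $28$ triples are the bases of the matroid $F_7$. Br\"and\'en \cite[Theorem 6.6]{Br} showed that they do not form a support, by reducing to the case of equal coefficients treated in \cite[Section 11]{COSW}. Other proofs appear in \cite{BG,gonzalez}. We follow the same plan, but normalize the coefficients along a single line. The next lemma is a form of \cite[Lemma 6.1]{Br}. Its proof needs neither Section~\ref{charac} nor the same-phase theorem of \cite{COSW}.

\begin{lemma}\label{parallel}
Let $g$ be stable and multi-affine. If $\partial_kg$ and $\partial_\ell g$ are nonzero and $\partial_k\partial_\ell g=0$, then $\partial_\ell g$ is a positive constant multiple of $\partial_kg$.
\end{lemma}

\begin{proof}
By Lemma~\ref{logder}, $g/\partial_kg$ is holomorphic with nonnegative imaginary part on $\UU^n$. It is an affine function of $z_\ell$, with slope $\partial_\ell g/\partial_kg$. An affine map of $\UU$ into its closure has real nonnegative slope. So $\partial_\ell g/\partial_kg$ takes values in $[0,\infty)$ on $\UU^n$, and it is constant by the open mapping theorem.
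\end{proof}

\begin{theorem}[Br\"and\'en]
The bases of $F_7$ are not the support of any polynomial with the half-plane property.
\end{theorem}

\begin{proof}
Suppose that $f$ is stable with this support, and let $a(jk\ell)$ be its coefficient of $z_jz_kz_\ell$. Lemma~\ref{parallel}, applied to $g=\partial_jf$, shows that
\begin{equation}\label{line}
\partial_j\partial_kf\text{ is a positive multiple of }\partial_j\partial_\ell f\quad\text{whenever $\{j,k,\ell\}$ is a line.}
\end{equation}

Let $L=\{1,2,3\}$ and $D=\{4,5,6,7\}$. By \eqref{line} for the line $L$, we can write $a(jkd)=c_{jk}w_d$ with $c_{jk}>0$, for distinct $j,k\in L$ and $d\in D$. Any two points $d,d'\in D$ are collinear with a point of $L$, and \eqref{line} for that line gives $w_d/w_{d'}>0$. After dividing $f$ by a constant, all $w_d$ are positive. Choose $u_1,u_2,u_3>0$ with $u_ju_k=c_{jk}$, and replace $z_j$ by $z_j/u_j$ and $z_d$ by $z_d/w_d$. Then $f$ is still stable, and all twelve coefficients $a(jkd)$ equal $1$.

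Write $L=\{j,k,\ell\}$, and let $\{j,d,d'\}$ and $\{j,e,e'\}$ be the other two lines through $j$. The forms $\partial_j\partial_df$ and $\partial_j\partial_{d'}f$ are proportional and have the same coefficient of $z_k$, so they are equal. Likewise $\partial_j\partial_ef=\partial_j\partial_{e'}f$. Hence the four bases consisting of $j$ and two points of $D$ have a common coefficient $s_j$. Therefore
\begin{align*}
\partial_d\partial_jf&=z_k+z_\ell+s_jz_e+s_jz_{e'},\\
\partial_d\partial_{d'}f&=s_kz_k+s_\ell z_\ell+a(dd'e)z_e+a(dd'e')z_{e'}.
\end{align*}
By \eqref{line}, $s_k=s_\ell>0$ and $a(dd'e)=s_js_k$. Varying the labels, we see that $s_1=s_2=s_3=s>0$ and that all four triples in $D$ have coefficient $s^2$. Thus
$$
f(x,x,x,y,y,y,y)=12x^2y+12sxy^2+4s^2y^3.
$$
This vanishes when $x/y=se^{5\pi i/6}/\sqrt3$. Taking $y=e^{\pi i/12}$ puts both $x$ and $y$ in $\UU$, a contradiction.
\end{proof}

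\end{document}
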